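# Source Coding with Side Information and Cooperating Decoders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source is described to two decoders whose side information is physically degraded and unknown to the encoder. The better-informed decoder may send a rate-limited message to the other.

For a memoryless Gaussian source and squared error, the rate-distortions region is found in closed form. The encoder may have a common link to the decoders and a private link to each. This settles the Gaussian case of two open problems: the Heegard–Berger problem with cooperating decoders, and the cascade problem in which the relay has the better side information.

For discrete memoryless sources, the cascade and triangular regions are found when the second decoder's distortion is the logarithmic loss. The Gaussian solution is also extended to decoders that are linked in both directions.

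## I. Introduction

Heegard and Berger [1] extended the problem of Wyner and Ziv [2] to two decoders. They found the least description rate when the side information of Decoder 2 is a degraded version of that of Decoder 1. The problem becomes harder once Decoder 1 may send a message to Decoder 2. With this message it can pass on what it learned from the encoder, describe its own side information, or describe a mixture of the two. The encoder can predict a message of the first kind, but not of the other two.

Two versions have been studied. In the Heegard–Berger problem with cooperating decoders, both decoders hear the encoder. In the cascade problem of Vasudevan, Tian, and Diggavi [3], only Decoder 1 does. Ahmadi, Tandon, Simeone, and Poor [4] solved both under Steinberg's common-reconstruction constraint [5], which requires the reconstructions to be computable at the encoder. They emphasized that both problems are open without this constraint. We solve both for Gaussian sources, as special cases of the network in Table I.

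| Terminal | Observes | Receives | Sends |
|---|---|---|---|
| Encoder | $X^n$ | nothing | $M_0,M_1,M_2$ at rates $R_0,R_1,R_2$ |
| Decoder 1 | $Y^n$ | $M_0,M_1$ | $M_{\rm c}$ at rate $C$ |
| Decoder 2 | $Z^n$ | $M_0,M_2,M_{\rm c}$ | nothing |

*Table I. The network. Both decoders reconstruct $X^n$.*

Our converses build on the work of Lapidoth, Malär, and Wigger [6], who asked how well a Wyner–Ziv encoder can predict the decoder's reconstruction. Their key observation is that the unpredictable part is driven by the noise in the side information, and this noise is independent of everything the encoder knows. For discrete sources this gives them a Markov chain that removes the remaining source symbols from a single-letter expression. For Gaussian sources it lets them bound the covariance between the reconstruction and the noise, and then apply a maximum-entropy argument.

We place no constraint on the encoder's prediction, but the same observation applies. The unpredictable part of $M_{\rm c}$ uses up rate on the cooperation link, so we measure it in bits. The covariance with the noise can no longer be bounded in magnitude as in [6]. We show instead that Decoder 1 can be replaced by one for which this covariance is nonnegative (Lemma 7). This is the main new step.

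Other cases of the cascade problem have been solved. The Gaussian region was found in [3] for the opposite order of degradation, where the relay has nothing of its own to add. Permuter and Weissman [7] and Chia, Permuter, and Weissman [8] treated an encoder that knows the relay's side information. For an uninformed encoder and a relay with useful side information, Cuff, Su, and El Gamal [9] gave inner and outer bounds, which do not meet for Gaussian sources. The earlier bounds for cooperating decoders are reviewed in [4, Sec. I-A].

Section II treats discrete sources, and Section III treats Gaussian sources. Section IV adds a link from Decoder 2 to Decoder 1. We do not solve the problem for side information that is not physically degraded, or for general discrete distortion measures.

### A. Notation

We write $X_i^j=(X_i,\dots,X_j)$ and $X^j=X_1^j$. Random vectors in $\mathbb R^n$ are set in bold face, and $A\to B\to C$ denotes a Markov chain. The symbol $\log$ denotes the base-2 logarithm. The conditional entropy power of an $n$-vector is
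$$N(\mathbf X|Q)=\frac{1}{2\pi e}\,2^{\frac2n h(\mathbf X|Q)} .$$
By the maximum-entropy property of Gaussians, $N(\mathbf X|Q)\le\frac1n\mathsf E\|\mathbf X-g(Q)\|^2$ for every function $g$.

## II. Discrete Memoryless Source

### A. Problem Statement

The triples $(X_i,Y_i,Z_i)$ are IID according to a law $P_{XYZ}$ on finite alphabets, under which
$$X\to Y\to Z. \tag{1}$$
The encoder maps $X^n$ to $(M_0,M_1,M_2)$. Decoder 1 maps $(M_0,M_1,Y^n)$ to the message $M_{\rm c}$ and a reconstruction $\hat X_1^n$. Decoder 2 maps $(M_0,M_2,M_{\rm c},Z^n)$ to a reconstruction $\hat X_2^n$.

A nonnegative tuple $(R_0,R_1,R_2,C,D_1,D_2)$ is *achievable* if, for every $\epsilon>0$ and all large $n$, there are such maps with two properties. First, $M_k$ takes at most $2^{n(R_k+\epsilon)}$ values, and $M_{\rm c}$ takes at most $2^{n(C+\epsilon)}$ values. Second,
$$\frac1n\sum_{i=1}^n\mathsf E\,d_k(X_i,\hat X_{k,i})\le D_k+\epsilon,\qquad k=1,2 .$$
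The set of achievable tuples is closed and, by time sharing, convex.

In this section $d_1$ is any nonnegative distortion function on finite alphabets, and $d_2$ is the logarithmic loss. That is, $\hat X_{2,i}$ is a probability mass function, and $d_2(x,\hat x)=\log(1/\hat x(x))$.

### B. Related Setups

Setting $R_1=R_2=0$ gives the Heegard–Berger problem with cooperating decoders. Setting $R_0=R_2=0$ gives the cascade, and setting only $R_0=0$ gives the triangular network.

Courtade and Weissman [10] solved the two-encoder problem under logarithmic loss. There the encoders do not communicate with each other. We borrow their device of trading rate against logarithmic loss by time sharing.

### C. Results

We begin with an inner bound. It combines forwarding as in [9] with rebinning as in [4] and [8]. Consider auxiliary variables with joint law $P_{XYZ}P_{A|X}P_{B|X}P_{F|X}P_{V|AY}$, and define
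$$b=I(X;B|A,Y),\qquad v=I(Y;V|A,Z),\qquad f=I(X;F|A,V,Z),$$
$$w=I(X;A|Z)+v+f=I(X;A,V,F|Z)+I(Y;V|A,X,Z). \tag{2}$$
Both decoders recover $A$. The variables $B$ and $F$ are refinements for Decoders 1 and 2, and $V$ is Decoder 1's description of its side information.

**Proposition 1.** *Suppose that some function of $(A,B,Y)$ estimates $X$ within distortion $D_1$, and some function of $(A,V,F,Z)$ estimates it within $D_2$. Then the tuple is achievable whenever*
$$R_0+R_1\ge I(X;A|Y)+b,\qquad C\ge v,\qquad R_2\ge f, \tag{3a}$$
$$R_0+R_2+C\ge w,\qquad R_0+R_1+R_2+C\ge w+b. \tag{3b}$$
*The same holds for jointly Gaussian variables and squared error.*

*Proof.* See the Appendix. ∎

**Theorem 2.** *A tuple with $R_0=0$ is achievable if, and only if, there are a law $P_{XYZ}P_{A|X}P_{V|AY}$ and a function $\phi$ such that*
$$R_1\ge I(X;A|Y),\qquad D_1\ge\mathsf E\,d_1\bigl(X,\phi(A,Y)\bigr), \tag{4a}$$
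$$D_2+R_2\ge H(X|A,V,Z), \tag{4b}$$
$$D_2+R_2+C\ge H(X|Z)+I(Y;V|A,X,Z). \tag{4c}$$
*It suffices to take $|\mathcal A|\le|\mathcal X|+3$ and $|\mathcal V|\le|\mathcal Y|+1$.*

*Proof.* Put $H_0=H(X|Z)$, $H_1=H(X|A,V,Z)$, and $r=I(Y;V|A,X,Z)$. Apply Proposition 1 with $B$ constant, and with $F$ either constant or equal to $X$. This shows that, under (4a), the triple $(C,R_2,D_2)$ may be $(H_0-H_1+r,\,0,\,H_1)$ or $(H_0-H_1+r,\,H_1,\,0)$. Next let the given $A$ play the role of $B$, with the common description and $V$ constant. This gives the triples $(0,0,H_0)$ and $(0,H_0,0)$.

For every $\theta\in[0,1]$, time sharing thus achieves all triples with
$$C\ge\theta(H_0-H_1+r),\qquad D_2+R_2\ge H_0-\theta(H_0-H_1).$$
If $D_2+R_2\ge H_0$, take $\theta=0$. Otherwise take $\theta=(H_0-D_2-R_2)/(H_0-H_1)$. This is at most one by (4b), and the condition on $C$ follows from (4c).

The cardinality bounds follow from the support lemma [11, App. C]. For each value of $A$, first reduce $V$ while preserving the conditional law of $Y$ and the two entropies $H(X|A,V,Z)$ and $H(Y|A,V,X,Z)$. Then reduce $A$ while preserving $P_X$ and the four right-hand sides in (4). The set described by (4) is therefore closed. The converse is proved next. ∎

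### D. Proof of the Converse to Theorem 2

The message $M_0$ has rate at most $\epsilon$, so we may append it to $M_1$ and $M_2$. Since the set described by (4) is closed, we may also let the rates and distortions denote those of a given code. Following Kaspi [12], we condition on the past of one sequence and the future of the other:
$$A_i=(M_1,X^{i-1},Y_{i+1}^n,Z^{i-1},Z_{i+1}^n),\qquad V_i=M_{\rm c}.$$
Then $A_i\to X_i\to(Y_i,Z_i)$.

Because $M_1$ is a function of $X^n$, the vector $Y^j$ is conditionally independent of $(M_1,X_{j+1}^n,Y_{j+1}^n,Z_{j+1}^n)$ given $(X^j,Z^j)$. Taking $j=i-1$ and $j=i$ gives
$$Y^{i-1}\to A_i\to(X_i,Y_i,Z_i), \tag{5}$$
$$Y^i\to(A_i,X_i,Z_i)\to X_{i+1}^n. \tag{6}$$
The message $M_{\rm c}$ is a function of $(A_i,Y^i)$, so (5) implies $V_i\to(A_i,Y_i)\to(X_i,Z_i)$.

The symbol $\hat X_{1,i}$ is also a function of $(A_i,Y_i,Y^{i-1})$. As in [6], we replace $Y^{i-1}$, for each value of $A_i$, by the realization that minimizes the conditional expected distortion. By (5), the resulting function $\phi_i(A_i,Y_i)$ has no larger distortion than $\hat X_{1,i}$. Moreover, by (1),
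$$nR_1\ge I(X^n;M_1|Y^n,Z^n)\ge\sum_i\bigl[H(X_i|Y_i)-H(X_i|A_i,Y_i)\bigr]=\sum_iI(X_i;A_i|Y_i).$$

The expected logarithmic loss is at least the conditional entropy, so $nD_2\ge H(X^n|M_2,M_{\rm c},Z^n)$. Hence
$$n(D_2+R_2)\ge H(X^n|M_{\rm c},Z^n)\ge\sum_iH(X_i|A_i,V_i,Z_i). \tag{7}$$

Finally we split the rate of $M_{\rm c}$:
$$nC\ge H(M_{\rm c}|Z^n)=nH(X|Z)-H(X^n|M_{\rm c},Z^n)+H(M_{\rm c}|X^n,Z^n). \tag{8}$$
The last term is the part that the encoder could not predict even if it knew $Z^n$. It satisfies
$$
\begin{aligned}
H(M_{\rm c}|X^n,Z^n)&\overset{(a)}=\sum_iI(Y_i;M_{\rm c}|X^n,Z^n,Y_{i+1}^n)\\
&\overset{(b)}=\sum_iI(Y_i;V_i|A_i,X_i,Z_i,X_{i+1}^n)\\
&\overset{(c)}=\sum_iI(Y_i;V_i|A_i,X_i,Z_i).
\end{aligned}
$$
Here (a) holds because $M_{\rm c}$ is a function of $(X^n,Y^n)$; (b) holds because $M_1$ is a function of $X^n$; and (c) follows from (6), because $(Y_i,V_i)$ is a function of $(A_i,Y^i)$.

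Add the first inequality in (7) to (8). Then let $T$ be uniform on $\{1,\dots,n\}$ and independent of the sources, and set $A=(A_T,T)$ and $V=V_T$. This yields (4). ∎

## III. Gaussian Source and Quadratic Distortions

### A. Setup

Now let $(X,Y,Z)$ be centered, jointly Gaussian, and subject to (1). Let both distortions be the squared error, with $D_1,D_2>0$. Define
$$s_1=\operatorname{Var}(X|Y)=\operatorname{Var}(X|Y,Z),\qquad s_2=\operatorname{Var}(X|Z).$$
We assume $0<s_1<s_2$. Otherwise Decoder 1 either knows the source or has no advantage over Decoder 2. A constant $Z$ is allowed.

Regressing $Y$ on $(X,Z)$ gives constants $\kappa\neq0$ and $\kappa'$ such that
$$\bar Y\triangleq\kappa Y+\kappa'Z=X+U, \tag{9}$$
where $U$ is a centered Gaussian that is independent of $(X,Z)$. Its variance $\sigma^2$ satisfies
$$\frac1{s_1}=\frac1{s_2}+\frac1{\sigma^2}. \tag{10}$$

### B. Related Work

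Without cooperation and with only the common link, the least rate is [1]
$$R_{\rm HB}(D_1,D_2)=\frac12\log\max\Bigl\{1,\ \frac{s_1}{D_1},\ \frac{s_2}{D_2},\ \frac{s_2\sigma^2}{D_1(D_2+\sigma^2)}\Bigr\}.$$
Still without cooperation, one private link was added by Steinberg and Merhav [13] and the other by Tian and Diggavi [14]. The case $R_0=R_1=0$ is Oohama's one-helper problem [15], with side information at the decoder.

For the cascade with constant $Z$, the forwarding scheme of [9] achieves the distortion in (13) below. The explicit converse in [9] is the cut-set bound $D_2\ge\max\{s_22^{-2C},\,s_12^{-2R_1}\}$.

### C. Result

**Theorem 3.** *A tuple $(R_0,R_1,R_2,C,D_1,D_2)$ is achievable if, and only if,*
$$R_0+R_1\ge\frac12\log\frac{s_1}{D_1}, \tag{11a}$$
$$R_0+R_2+C\ge\frac12\log\frac{s_2}{D_2}, \tag{11b}$$
$$R_0+R_1+R_2+C\ge\frac12\log\frac{s_2\sigma^2}{D_1(D_2+\sigma^2)}, \tag{11c}$$
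$$R_0+R_1+R_2\ge\frac12\log\frac{s_1+(s_2-s_1)2^{-2(R_0+C)}}{D_2}. \tag{11d}$$

*Proof.* See Section III-D for the direct part and Section III-E for the converse. ∎

Conditions (11a) and (11b) are cut-set bounds. Conditions (11a)–(11c) together show that cooperation cannot bring the total rate below $R_{\rm HB}$. Condition (11d) limits how far Decoder 1's side information can substitute for the encoder's description.

**Corollary 4.** *With cooperating decoders ($R_1=R_2=0$), the region is*
$$D_1\ge s_12^{-2R_0},\qquad R_0+C\ge R_{\rm HB}(D_1,D_2),\qquad D_2\ge2^{-2R_0}\bigl(s_1+(s_2-s_1)2^{-2(R_0+C)}\bigr). \tag{12}$$
*For the cascade ($R_0=R_2=0$), the region is*
$$D_1\ge s_12^{-2R_1},\qquad D_2\ge\max\Bigl\{s_22^{-2C},\ 2^{-2R_1}\bigl(s_1+(s_2-s_1)2^{-2C}\bigr)\Bigr\}. \tag{13}$$

*Proof.* Substitute in (11). By (10), the right-hand side of (11c) equals
$$\frac12\log\frac{s_1}{D_1}+\frac12\log\frac{s_2+\sigma^2}{D_2+\sigma^2}. \tag{14}$$
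The second term is at most $\max\{0,\frac12\log(s_2/D_2)\}$. Hence (11c) is redundant when $R_0=0$. ∎

### D. The Direct Part of Theorem 3

If a tuple satisfies (11), it still does so after each $D_k$ is replaced by $\min\{D_k,s_k\}$. For (11c) this follows from (14). We therefore assume $D_k\le s_k$. Put
$$p_k=1/s_k,\qquad\gamma=1/\sigma^2=p_1-p_2,\qquad q=1/D_2,\qquad\bar\alpha=p_1\bigl(2^{2(R_0+R_1)}-1\bigr).$$

In Proposition 1, let $A$, $B$, and $F$ be $X$ plus independent Gaussian noises of variances $1/\alpha$, $1/\beta$, and $1/\varphi$. Let $V$ be $Y$ plus independent Gaussian noise, chosen so that $\kappa V+\kappa'Z-X$ has variance $1/\nu$, where $\nu<\gamma$. A parameter equal to zero means that the variable is constant.

The two mean squared errors are then $1/(p_1+\alpha+\beta)$ and $1/(p_2+\alpha+\nu+\varphi)$. We always choose $p_2+\alpha+\nu+\varphi=q$, so the second one equals $D_2$. With $r=I(Y;V|A,X,Z)=\frac12\log\frac{\gamma}{\gamma-\nu}$, the quantities in (3) are
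$$I(X;A|Y)=\tfrac12\log\frac{p_1+\alpha}{p_1},\qquad b=\tfrac12\log\frac{p_1+\alpha+\beta}{p_1+\alpha},$$
$$v=\tfrac12\log\frac{p_2+\alpha+\nu}{p_2+\alpha}+r,\qquad f=\tfrac12\log\frac{q}{p_2+\alpha+\nu},\qquad w=\tfrac12\log\frac q{p_2}+r .$$
There are three cases.

1) Suppose that $1/D_1\ge q+\gamma$. Choose $\alpha=q-p_2$, $\beta=1/D_1-q-\gamma$, and $\nu=\varphi=0$. Decoder 1 attains $D_1$, and the conditions (3) reduce to (11a)–(11c).

2) Suppose that $1/D_1<q+\gamma$ and $q2^{-2R_2}\le p_2+\bar\alpha$. Choose $\alpha=\min\{\bar\alpha,q-p_2\}$, $\varphi=q-p_2-\alpha$, and $\beta=\nu=0$. Then $v=0$, $f\le R_2$, and $I(X;A|Y)\le R_0+R_1$. Condition (3b) is (11b). By (11a), we also have $p_1+\alpha\ge1/D_1$.

3) Suppose that $1/D_1<q+\gamma$ and $q'\triangleq q2^{-2R_2}>p_2+\bar\alpha$. Choose $\alpha=\bar\alpha$, $\beta=0$, $\nu=q'-p_2-\bar\alpha$, and $\varphi=q-q'$. Then $f=R_2$ and $I(X;A|Y)=R_0+R_1$, and Decoder 1 meets $D_1$ by (11a). Since $p_1(s_2-s_1)=\gamma/p_2$, Condition (11d) can be written as
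$$\gamma-\nu=p_12^{2(R_0+R_1)}-q'\ \ge\ \gamma\,\frac{q'}{p_2}\,2^{-2(R_0+C)}.$$
Thus $\nu<\gamma$ and
$$\tfrac12\log(q'/p_2)+r\le R_0+C. \tag{15}$$
Adding $R_2$ to both sides gives (3b). Finally, $(p_2+\bar\alpha)/p_2\ge(p_1+\bar\alpha)/p_1\ge2^{2R_0}$, so (15) implies $v\le C$. ∎

### E. The Converse for Theorem 3

In the next two lemmas, $\mathbf X$ is a random $n$-vector with finite second moment, and $Q$ is an arbitrary random variable. The noise $\mathbf U\sim\mathcal N(\mathbf 0,\sigma^2\mathsf I)$ is independent of $(\mathbf X,Q)$, and $\bar{\mathbf Y}=\mathbf X+\mathbf U$. The variable $V$ takes finitely many values and satisfies
$$\mathbf X\to(\bar{\mathbf Y},Q)\to V. \tag{16}$$
In the application, $Q$ contains the encoder's messages and $V$ is Decoder 1's message. Given $Q$, the source is in general far from Gaussian.

The first lemma is a rearrangement of Courtade's strong entropy power inequality.

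**Lemma 5.** *If $h(\mathbf X|Q)$ is finite and $r=\frac1nI(\bar{\mathbf Y};V|\mathbf X,Q)$, then*
$$\frac1{N(\mathbf X|V,Q)}+\frac{2^{-2r}}{\sigma^2}\le\frac1{N(\mathbf X|\bar{\mathbf Y},Q)}. \tag{17}$$

*Proof.* Under these hypotheses, Courtade's inequality [16, Thm. 2] states that
$$2^{\frac2n(h(\bar{\mathbf Y}|Q)-I(\mathbf X;V|Q))}\ge2^{\frac2n(h(\mathbf X|Q)-I(\bar{\mathbf Y};V|Q))}+2^{\frac2nh(\mathbf U)}.$$
We have $h(\bar{\mathbf Y}|Q)=h(\mathbf X|Q)+h(\mathbf U)-h(\mathbf X|\bar{\mathbf Y},Q)$. By (16), we also have $I(\bar{\mathbf Y};V|Q)=I(\mathbf X;V|Q)+nr$. The inequality thus reads
$$\frac{\sigma^2N(\mathbf X|V,Q)}{N(\mathbf X|\bar{\mathbf Y},Q)}\ge2^{-2r}N(\mathbf X|V,Q)+\sigma^2 .$$
Dividing by $\sigma^2N(\mathbf X|V,Q)$ gives (17). ∎

**Remark 6.** Inequality (17) is the counterpart of the Gaussian trade-off in [6], with the encoder's uncertainty measured in bits. At $r=0$ it gives Steinberg's bound [5], and as $r\to\infty$ it gives the Wyner–Ziv bound. The parameter $r$ also plays the role of the noise-quantization rate in the CEO problem [17].

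**Lemma 7.** *Let $\hat{\mathbf X}$ be a function of $(V,Q)$ with $\frac1n\mathsf E\|\mathbf X-\hat{\mathbf X}\|^2\le D$. Then*
$$N(\bar{\mathbf Y}|V,Q)\le D+\sigma^2. \tag{18}$$

Without cooperation, $\hat{\mathbf X}$ is independent of $\mathbf U$, and (18) follows from $\frac1n\mathsf E\|\bar{\mathbf Y}-\hat{\mathbf X}\|^2\le D+\sigma^2$. This is the argument of [1]. With cooperation that second-moment bound can fail. A Decoder 1 that has learned $\mathbf X$ accurately also knows $\mathbf U$ accurately, and it can make $\hat{\mathbf X}$ negatively correlated with $\mathbf U$. The proof shows that it gains nothing by doing so.

*Proof.* We use natural logarithms in this proof and put $\lambda=D+\sigma^2$. Write $\hat{\mathbf X}=\mathbf c(V,Q)$ and $\mathbf T=\mathsf E[\mathbf X|\bar{\mathbf Y},Q]$.

We first replace $V$ by applying one step of Blahut's iteration [18]. Given $(\mathbf X,\bar{\mathbf Y},Q)$, draw $V^*$ according to
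$$P^*(v|\bar{\mathbf Y},Q)\ \propto\ P_{V|Q}(v|Q)\exp\Bigl(-\frac{\|\mathbf T-\mathbf c(v,Q)\|^2}{2\lambda}\Bigr). \tag{19}$$
Set $\hat{\mathbf X}^*=\mathbf c(V^*,Q)$ and $D^*=\frac1n\mathsf E\|\mathbf X-\hat{\mathbf X}^*\|^2$.

For each value of $(\bar{\mathbf Y},Q)$, the law (19) minimizes
$$\sum_vP(v)\Bigl[\ln\frac{P(v)}{P_{V|Q}(v|Q)}+\frac{\|\mathbf T-\mathbf c(v,Q)\|^2}{2\lambda}\Bigr]$$
over all laws $P$. Compare it with $P_{V|\bar{\mathbf Y},Q}$ and take expectations. The expected logarithmic term equals $I(\bar{\mathbf Y};V|Q)$ for the original law, and it is at least $I(\bar{\mathbf Y};V^*|Q)$ for (19).

By (16), $\mathsf E\|\mathbf X-\hat{\mathbf X}\|^2=\mathsf E\|\mathbf X-\mathbf T\|^2+\mathsf E\|\mathbf T-\hat{\mathbf X}\|^2$. The same decomposition holds for $\hat{\mathbf X}^*$. Therefore
$$I(\bar{\mathbf Y};V^*|Q)+\frac{nD^*}{2\lambda}\le I(\bar{\mathbf Y};V|Q)+\frac{nD}{2\lambda}. \tag{20}$$
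In particular, $D^*$ is finite.

We next determine the sign of the covariance with the noise. Fix the value of $Q$. Let $\mathbf t(\mathbf y)$ be the value of $\mathbf T$ when $\bar{\mathbf Y}=\mathbf y$. Let $\mathbf m(\mathbf t)$ be the mean of $\mathbf c(V^*,Q)$ under (19) when $\mathbf T=\mathbf t$. Both maps are means of exponential families. They are therefore smooth, with Jacobians
$$\nabla\mathbf t(\bar{\mathbf Y})=\frac1{\sigma^2}\operatorname{Cov}(\mathbf X|\bar{\mathbf Y},Q),\qquad\nabla\mathbf m(\mathbf T)=\frac1\lambda\operatorname{Cov}(\hat{\mathbf X}^*|\bar{\mathbf Y},Q).$$
Since $V$ takes finitely many values, $\mathbf m$ and $\nabla\mathbf m$ are bounded. The matrix $\nabla\mathbf t(\bar{\mathbf Y})$ is integrable because $\mathbf X$ has a finite second moment.

The noise is independent of $(\mathbf X,Q)$. We may thus apply Gaussian integration by parts to $\mathbf u\mapsto\mathbf m(\mathbf t(\mathbf X+\mathbf u))$ with $(\mathbf X,Q)$ held fixed. After averaging,
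$$\mathsf E\langle\hat{\mathbf X}^*,\mathbf U\rangle=\frac1\lambda\,\mathsf E\operatorname{tr}\Bigl[\operatorname{Cov}(\hat{\mathbf X}^*|\bar{\mathbf Y},Q)\operatorname{Cov}(\mathbf X|\bar{\mathbf Y},Q)\Bigr]\ge0, \tag{21}$$
because a product of two positive semidefinite matrices has nonnegative trace. Consequently,
$$N(\bar{\mathbf Y}|V^*,Q)\le\frac1n\mathsf E\|\bar{\mathbf Y}-\hat{\mathbf X}^*\|^2=D^*+\sigma^2-\frac2n\mathsf E\langle\hat{\mathbf X}^*,\mathbf U\rangle\le D^*+\sigma^2. \tag{22}$$

Finally, $h(\bar{\mathbf Y}|Q)$ is finite, so
$$
\begin{aligned}
\frac2nh(\bar{\mathbf Y}|V,Q)&\overset{(a)}\le\frac2nh(\bar{\mathbf Y}|V^*,Q)+\frac{D-D^*}\lambda\\
&\overset{(b)}\le\ln\bigl(2\pi e(D^*+\sigma^2)\bigr)+\frac{D-D^*}\lambda\\
&\overset{(c)}\le\ln(2\pi e\lambda).
\end{aligned}
$$
Here (a) follows from (20); (b) follows from (22); and (c) follows from $\ln\xi\le\xi-1$ with $\xi=(D^*+\sigma^2)/\lambda$. ∎

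We now prove the converse in a form that also serves Section IV. It allows the encoder and Decoder 1 to know $\mathbf Z$.

**Proposition 8.** *Let $M_0,M_1,M_2$ be functions of $(\mathbf X,\mathbf Z)$. Let $M_{\rm c}$ and $\hat{\mathbf X}_1$ be functions of $(M_0,M_1,\mathbf Y,\mathbf Z)$, and let $\hat{\mathbf X}_2$ be a function of $(M_0,M_2,M_{\rm c},\mathbf Z)$. Suppose that the messages take finitely many values, that $\mathsf E\|\mathbf X-\hat{\mathbf X}_k\|^2\le nD_k$, and that*
$$H(M_0|\mathbf Z)\le nR_0,\quad H(M_1)\le nR_1,\quad H(M_2|M_0,\mathbf Z)\le nR_2,\quad H(M_{\rm c})\le nC.$$
*Then (11) holds.*

*Proof.* By (9), the pairs $(\mathbf Y,\mathbf Z)$ and $(\bar{\mathbf Y},\mathbf Z)$ determine each other, and $\mathbf U$ is independent of $(\mathbf X,\mathbf Z)$.

Take $Q=(M_0,M_1,\mathbf Z)$. Conditioning on a message lowers a differential entropy by at most the conditional entropy of that message. Hence
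$$D_1\ge N(\mathbf X|\bar{\mathbf Y},Q)\ge s_12^{-2(R_0+R_1)}, \tag{23}$$
which gives (11a).

Define $\Delta=N(\mathbf X|M_0,M_{\rm c},\mathbf Z)$ and $r=\frac1nH(M_{\rm c}|\mathbf X,\mathbf Z)$. The same reasoning gives
$$D_2\ge\Delta\,2^{-2R_2}. \tag{24}$$
Splitting the rate as in (8), we obtain
$$R_0+C\ge\frac1nH(M_0,M_{\rm c}|\mathbf Z)=\frac1nI(\mathbf X;M_0,M_{\rm c}|\mathbf Z)+r=\frac12\log\frac{s_2}\Delta+r. \tag{25}$$
Since $r\ge0$, (24) and (25) give (11b).

Now apply Lemma 5 with $V=M_{\rm c}$. The parameter in the lemma equals our $r$, and $N(\mathbf X|V,Q)\le\Delta$. Using (25) on the left of (17) and (23) on the right,
$$\frac1\Delta\Bigl(1+\frac{s_2}{\sigma^2}2^{-2(R_0+C)}\Bigr)\le\frac{2^{2(R_0+R_1)}}{s_1}.$$
By (10), $s_1s_2/\sigma^2=s_2-s_1$. Combining this with (24) gives (11d).

For (11c), let $J=(M_0,M_1,M_2)$. Then
$$
\begin{aligned}
n(R_0+R_1+R_2+C)&\ge I(\mathbf X,\bar{\mathbf Y};J,M_{\rm c}|\mathbf Z)\\
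&=I(\mathbf X;J,M_{\rm c}|\bar{\mathbf Y},\mathbf Z)+I(\bar{\mathbf Y};J,M_{\rm c}|\mathbf Z)\\
&\ge\frac n2\log\frac{s_1}{D_1}+\frac n2\log\frac{s_2+\sigma^2}{D_2+\sigma^2}.
\end{aligned}
$$
The first term is bounded using $N(\mathbf X|J,M_{\rm c},\bar{\mathbf Y},\mathbf Z)\le D_1$. The second is bounded using Lemma 7 with $Q=(J,\mathbf Z)$, $V=M_{\rm c}$, and $\hat{\mathbf X}=\hat{\mathbf X}_2$. By (14), this is (11c). ∎

Every code satisfies the hypotheses of Proposition 8, with all rates and distortions increased by $\epsilon$. Letting $\epsilon\to0$ proves the converse for Theorem 3.

## IV. A Link in the Reverse Direction

### A. Problem Statement

We keep the Gaussian setup and add a link of rate $C'$ from Decoder 2 to Decoder 1. Decoder 2 first sends a message $M'$ that is a function of $(M_0,M_2,Z^n)$. Decoder 1 may then use $M'$ in forming $M_{\rm c}$ and $\hat X_1^n$.

### B. Result

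**Theorem 9.** *Let $t=\min\{R_2,C'\}$. A tuple is achievable if, and only if, it satisfies (11) with $R_0$ replaced by $R_0+t$ and $R_2$ replaced by $R_2-t$. If $C'\ge R_2$, the same holds when the decoders may exchange any finite number of messages, with total rates $C$ and $C'$.*

*Proof.* For the direct part, Decoder 2 forwards $nt$ bits of $M_2$. These bits thereby become common, and Theorem 3 applies.

For the converse, let $\tau=\frac1nH(M'|M_0,\mathbf Z)$ and $\tilde M_0=(M_0,M')$. Since $M'$ is a function of $(M_0,M_2,\mathbf Z)$, we have $\tau\le t+\epsilon$ and
$$H(\tilde M_0|\mathbf Z)\le n(R_0+\epsilon+\tau),\qquad H(M_2|\tilde M_0,\mathbf Z)\le n(R_2+\epsilon-\tau).$$
Proposition 8 applies with $\tilde M_0$ in place of $M_0$. Moving rate from $R_2$ to $R_0$ can only relax (11), so we may replace $\tau$ by $t+\epsilon$ and then let $\epsilon\to0$.

If $C'\ge R_2$ and there are several rounds, take $\tilde M_0=(M_0,M_2)$ and an empty private message for Decoder 2. Let $M_{\rm c}$ collect all of Decoder 1's messages. By induction over the rounds, the whole exchange is a function of $(\tilde M_0,M_1,\mathbf Y,\mathbf Z)$. Proposition 8 thus applies again. ∎

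Setting $R_0=R_1=C=0$ recovers the Gaussian cascade region of [3]. Theorem 9 therefore covers both orders of degradation. It also shows that, when $R_2=0$, no amount of feedback from Decoder 2 enlarges the regions (12) and (13).

## Appendix: Proof of Proposition 1

We use the likelihood encoder of Song, Cuff, and Poor [19] four times.

**Lemma 10.** *Let $(S,O,W)\sim P_{SO}P_{W|S}$ with $I(S;W)<\infty$, let $T$ be a function of $(S,O)$, and let $\delta>0$. Suppose that the law of $(S^n,O^n)$ is within $o(1)$ of the IID law in total variation. Independently, draw $\lceil2^{n(I(S;W)+\delta)}\rceil$ codewords IID $P_W$, and give each of them independent uniform labels. Select an index $K$ with probability proportional to the likelihood of $S^n$ given the codeword. Then, averaged over the codebook:*

1. *The law of $(S^n,O^n,W^n(K))$ is within $o(1)$ of the IID law.*
2. *With probability tending to one, $K$ can be recovered from $T^n$ and any of its labels whose rates sum to at least $I(S;W|T)+3\delta$.*

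*Proof.* We may assume that $(S^n,O^n)$ is exactly IID. Consider a second experiment in which $K$ is uniform, $S^n$ is generated from $W^n(K)$ through $P_{S|W}$, and $O^n$ is generated from $S^n$ through $P_{O|S}$.

Given the codebook and $S^n$, the pair $(K,O^n)$ has the same law in both experiments. The soft-covering lemma [20] states that a random codebook of rate above $I(S;W)$ induces a law on $S^n$ whose expected total variation distance from the IID law vanishes. The two experiments thus differ by $o(1)$.

In the second experiment $(S^n,O^n,W^n(K))$ is IID, which proves the first claim. The other codewords are independent of this triple. The decoder looks for the codeword that has the given labels and whose information density with $T^n$ exceeds $n(I(T;W)-\delta)$.

The true codeword passes this test with probability tending to one. Any other codeword exceeds the threshold with probability at most $2^{-n(I(T;W)-\delta)}$. Since $I(S;W)-I(T;W)=I(S;W|T)$, the union bound proves the second claim. ∎

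Apply Lemma 10 with independent codebooks, in the following order.

| Codeword | Selected from | Recovered using | Label rate needed |
|---|---|---|---|
| $A$ | $X$ | $Y$ at Decoder 1, $Z$ at Decoder 2 | $I(X;A\mid Y)$ and $I(X;A\mid Z)$ |
| $B$ | $X$ | $(A,Y)$ | $b$ |
| $V$ | $(A,Y)$ | $(A,Z)$ | $v$ |
| $F$ | $X$ | $(A,V,Z)$ | $f$ |

Put $b_1=\min\{b,R_1\}$ and $b_0=b-b_1$. Labels of $B$ of rates $b_0$ and $b_1$ go into $M_0$ and $M_1$. The label of $V$ goes into $M_{\rm c}$, and that of $F$ goes into $M_2$.

The remaining rates $R_0-b_0$, $R_1-b_1$, $R_2-f$, and $C-v$ are nonnegative by (3a), and they carry four labels of $A$. Decoder 1 receives the first two. Their rates sum to at least $I(X;A|Y)$ by (3a), so it recovers $A^n$ and can compute the fourth label. Decoder 2 receives the first, third, and fourth. Their rates sum to at least $I(X;A|Z)$ by (3b). After every label rate is increased by $3\delta$, all decoding steps succeed with probability tending to one.

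The decoders apply their estimators symbol by symbol. We first clip the Gaussian estimates, and mix the probability mass functions with the uniform one, so that the expected distortions grow by at most $\epsilon/3$. The per-letter distortion is then bounded in the discrete case, and bounded by a constant times $1+X_i^2$ in the Gaussian case.

By the first claim of Lemma 10 and the law of large numbers, the empirical distortions are at most $D_1+2\epsilon/3$ and $D_2+2\epsilon/3$ with probability tending to one. Fix codebooks, labels, and encoder randomness for which this remains true. By uniform integrability, the failure event contributes $o(1)$ to the expected distortions. Since $\delta$ is arbitrary, the tuple is achievable. ∎

## References

[1] C. Heegard and T. Berger, "Rate distortion when side information may be absent," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[2] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 22, 1976.

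[3] D. Vasudevan, C. Tian, and S. N. Diggavi, "Lossy source coding for a cascade communication system with side-informations," in *Proc. Allerton Conf.*, 2006.

[4] B. Ahmadi, R. Tandon, O. Simeone, and H. V. Poor, "Heegard-Berger and cascade source coding problems with common reconstruction constraints," *IEEE Trans. Inf. Theory*, vol. 59, 2013; arXiv:1112.1762.

[5] Y. Steinberg, "Coding and common reconstruction," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[6] A. Lapidoth, A. Malär, and M. Wigger, "Constrained source coding with side information," arXiv:1301.5109, 2013.

[7] H. H. Permuter and T. Weissman, "Cascade and triangular source coding with side information at the first two nodes," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[8] Y.-K. Chia, H. H. Permuter, and T. Weissman, "Cascade, triangular, and two-way source coding with degraded side information at the second user," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

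[9] P. Cuff, H.-I. Su, and A. El Gamal, "Cascade multiterminal source coding," in *Proc. IEEE ISIT*, 2009; arXiv:0905.1883.

[10] T. A. Courtade and T. Weissman, "Multiterminal source coding under logarithmic loss," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[11] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[12] A. H. Kaspi, "Two-way source coding with a fidelity criterion," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[13] Y. Steinberg and N. Merhav, "On successive refinement for the Wyner–Ziv problem," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[14] C. Tian and S. N. Diggavi, "Side-information scalable source coding," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[15] Y. Oohama, "Gaussian multiterminal source coding," *IEEE Trans. Inf. Theory*, vol. 43, 1997.

[16] T. A. Courtade, "Strengthening the entropy power inequality," arXiv:1602.03033, 2016.

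[17] Y. Oohama, "Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[18] R. E. Blahut, "Computation of channel capacity and rate-distortion functions," *IEEE Trans. Inf. Theory*, vol. 18, 1972.

[19] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[20] T. S. Han and S. Verdú, "Approximation theory of output statistics," *IEEE Trans. Inf. Theory*, vol. 39, 1993.
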